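\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\newcommand{\M}{\mathcal{M}_{\xi}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\baselineskip=16pt

\title[Deformations of an anticanonical divisor]{Deformations of an
anticanonical divisor on a moduli space of vector bundles over a
curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the moduli space $\M$ of stable vector bundles of rank
$n\geq 2$ and determinant $\xi$ on a compact Riemann surface $X$ of
genus $g\geq 2$, with $\deg\xi$ prime to $n$, and a smooth
anticanonical divisor $D$ on it. Biswas and Brambila-Paz proved that
the Kodaira-Spencer map identifies the first order deformations of the
pair $(X,D)$ with $H^1(D,\, T_D)$, provided $(g,n)$ is none of $(2,2)$,
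$(2,3)$, $(3,2)$. We give a short proof which uses neither the
restriction of the Poincar\'e bundle to $D$ nor the Atiyah-Bott
generators of the cohomology of $\M$. It applies in every case except
$(g,n)=(2,2)$, where the statement is false.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $X$ of genus $g\geq 2$, and
coprime integers $n\geq 2$ and $d$. Choose a line bundle $L$ on $X$
with $L^{\otimes (2g-2)}\cong K_X$, and put $\xi = L^{\otimes d}$. The
stable vector bundles on $X$ of rank $n$ and determinant $\xi$ are
parametrized by a connected smooth projective variety $\M$ of dimension
$(n^2-1)(g-1)$. There is a Poincar\'e bundle on $X\times\M$, and
$K^{-1}_{\M}$ is ample \cite{Ra}.

A smooth divisor $D\in |K^{-1}_{\M}|$ is a Calabi-Yau variety. These
varieties form a family over the moduli space $\N$ of all triplets
$\gamma = (X,L,D)$. We will prove the following [Theorem 3.3].

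\medskip
{\it If $(g,n)\neq (2,2)$, then the Kodaira-Spencer map
$T_{\gamma}\N \longrightarrow H^1(D,\, T_D)$ of this family is
bijective.}
\medskip

In particular, $D$ has $3g-4+\dim H^0(\M,\, K^{-1}_{\M})$ moduli.

With the further restriction $(g,n)\neq (2,3),\, (3,2)$, this is the
main theorem of Biswas and Brambila-Paz \cite[Theorem 3.3]{BB2}. The
longest part of their proof shows that $H^0(D,\, T_{\M}|_D)=0$. It does
so by establishing the stability, and computing the deformations, of
the bundles on $D$ obtained from the Poincar\'e bundle. This takes
Hecke correspondences, codimension estimates and the earlier paper
\cite{BB1}, and it is the source of their numerical restrictions. The
remaining part rests on the theorem of Atiyah and Bott \cite{AB} giving
generators of the algebra $H^*(\M,\, \mathbb{C})$.

Neither ingredient is used here. In place of the first, we factor the
Kodaira-Spencer map through the sheaf of vector fields on $\M$ tangent
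to $D$. This device is taken from Beauville, who applied it to Fano
threefolds and recorded the resulting exact sequence in all dimensions
\cite[Sections 3 and 4.3]{Be}. Like \cite{BB2}, we take as known the
theorem of Narasimhan and Ramanan \cite{NR} on the deformations of $\M$
itself; it is stated in (3.2). What is then left to prove is a
vanishing statement [Theorem 2.1].

\medskip
{\it For all $q\geq 3$, we have $H^q(\M,\, \Omega^1_{\M})=0$.}
\medskip

This statement is known. In \cite[Section 3]{BB2} the required cases
are deduced from \cite{AB}, and in \cite[Section 3]{BM} it is read off
from del Ba\~no's formula for the Hodge polynomial of $\M$. We prove it
directly. The point is that a certain projective bundle over $\M$
becomes an open subset of a projective space once a divisor is removed,
and that this divisor is the image of a variety whose holomorphic forms
all come from the curve $X$. The projective space is the classical
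space of extensions used by Seshadri and by Drezet and Narasimhan
\cite[Section 7]{DN}; see also \cite{Th} for rank two. The passage to
Hodge numbers is by the method of Bloch and Srinivas \cite{BS}.

\section{Cohomology of the cotangent bundle}

For a smooth projective variety $Y$ we write
$H^{p,q}(Y)=H^q(Y,\, \Omega^p_Y)$. Projective spaces and projective
bundles parametrize lines.

\medskip
\noindent {\bf Theorem\, 2.1.}\, {\it If $q\geq 3$, then
$H^{1,q}(\M)=0$.}
\medskip

{\it Proof.}\, Tensoring with a line bundle on $X$ changes $\xi$ but
not the variety $\M$, so we may assume that $\deg\xi > n(2g-1)$.
Stability and Serre duality then give $H^1(X,\, E(-x))=0$ for all
$E\in\M$ and $x\in X$. Hence $E$ is globally generated and
$H^1(X,\, E)=0$.

Put $V=\mathbb{C}^{n-1}$. The direct image of a Poincar\'e bundle
yields a vector bundle $\cH$ on $\M$ with fibers
$\cH_E = \mathrm{Hom}(V\otimes\cO_X,\, E)$. Let
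$$
Y \,=\, \PP(\cH)\, .
$$
The automorphisms of a stable bundle are scalars, so the points of $Y$
are the isomorphism classes of pairs $(E,\varphi)$, with $E\in\M$ and
$0\neq\varphi\in\cH_E$. As the cohomology of $\M$ injects into that of
the projective bundle $Y$, it is enough to show that $H^{1,q}(Y)=0$.

First consider the pairs for which $\varphi$ fails to be injective on
some fiber. They form the image of the projection $j:Z\longrightarrow
Y$, where
$$
Z \,=\, \{(x,\ell,(E,\varphi))\in X\times\PP(V)\times Y \,\mid\,
\varphi_x(\ell)=0\}\, .
$$
By global generation, the evaluation
$\cH_E\longrightarrow \mathrm{Hom}(\ell,\, E_x)$ is always surjective.
Thus $Z$ is a projective bundle over $X\times\PP(V)\times\M$, of
dimension
$$
1+(n-2)+\dim Y-n \,=\, \dim Y-1\, .
$$
Kodaira vanishing gives $H^i(\M,\, \cO_{\M})=0$ for $i>0$. Therefore,
by the K\"unneth formula,
$$
H^{0,q-1}(Z)\,=\, H^{0,q-1}(X)\,=\, 0 \qquad\text{for } q\geq 3\, .
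\leqno{(2.2)}
$$

Next consider the nonempty open set $Y_0=Y\setminus j(Z)$. For
$(E,\varphi)\in Y_0$, the cokernel of $\varphi$ is a line bundle,
necessarily isomorphic to $\det E\cong\xi$. We get an extension
$$
0\,\longrightarrow\, V\otimes\cO_X
\,\stackrel{\varphi}{\longrightarrow}\, E
\,\longrightarrow\, \xi \,\longrightarrow\, 0\, ,
$$
which does not split because $E$ is stable. Let
$P_0\subset\PP(\mathrm{Ext}^1(\xi,\, V\otimes\cO_X))$ be the open set
of extensions with stable middle term. The universal extension defines
a morphism $P_0\longrightarrow Y_0$, and we have just seen that it is
surjective. It is also injective, since two extensions give isomorphic
pairs $(E,\varphi)$ exactly when their classes differ by an element of
$\mathrm{Aut}(\xi)=\mathbb{C}^*$. A bijective morphism of smooth
complex varieties is an isomorphism, so $Y_0\cong P_0$.

The theorem now follows from (2.2) and the next lemma.

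\medskip
\noindent {\bf Lemma\, 2.3.}\, {\it Let $j:Z\longrightarrow Y$ be a
morphism of connected smooth projective varieties, with $\dim Y=m$ and
$\dim Z=m-1$. Suppose that $Y_0=Y\setminus j(Z)$ is isomorphic to a
Zariski open subset of $\PP^m$. Then the Gysin map
$j_*:H^{0,q-1}(Z)\longrightarrow H^{1,q}(Y)$ is surjective for every
$q\geq 2$.}
\medskip

{\it Proof of Lemma 2.3.}\, We use cycles with rational coefficients,
modulo rational equivalence. Every cycle on $\PP^m\times Y$ is
equivalent to a sum of products of cycles on the two factors
\cite[Theorem 3.3]{Fu}. By taking closures, the same is true on the
open subset $Y_0\times Y$. So there are cycles $A_i$, $B_i$ on $Y$ such
that the diagonal $\Delta\subset Y\times Y$ and $\sum_i A_i\times B_i$
are equivalent on $Y_0\times Y$. By the localization sequence
\cite[Proposition 1.8]{Fu}, their difference is equivalent to a cycle
on $j(Z)\times Y$. Since the coefficients are rational, that cycle
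lifts to $Z\times Y$. Thus
$$
\Delta \,=\, \sum_i A_i\times B_i \,+\, (j\times\mathrm{Id}_Y)_*\Gamma
\leqno{(2.4)}
$$
for a cycle $\Gamma$ of dimension $m$, that is, of codimension $m-1$,
on $Z\times Y$.

Take $\alpha\in H^{1,q}(Y)$, and apply
$c\longmapsto p_{1*}([c]\cup p_2^*\alpha)$ to (2.4), where $p_1$, $p_2$
denote the projections of a product. The diagonal gives $\alpha$. The
term $A_i\times B_i$ gives $(\int_{B_i}\alpha)\,[A_i]$, which is zero
because $\alpha$ has type $(1,q)$ with $q\neq 1$. By the projection
formula we are left with
$$
\alpha \,=\, j_*\beta\, ,\qquad
\beta \,=\, p_{1*}([\Gamma]\cup p_2^*\alpha)\,\in\,
H^*(Z,\,\mathbb{C})\, .
$$
Here $[\Gamma]\cup p_2^*\alpha$ has type $(m,\, m+q-1)$, and
integration over $Y$ lowers the type by $(m,m)$. So
$\beta\in H^{0,q-1}(Z)$. This proves the lemma, and with it
Theorem 2.1.\hfill$\Box$

\section{The Kodaira-Spencer map}

We begin by describing $\N$ near a point $\gamma=(X,L,D)$. Let $B$ be a
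small polydisc carrying the Kuranishi family of $X$. The root $L$ of
$K_X$ extends uniquely to the nearby curves, and their moduli spaces
form a smooth family over $B$. By Kodaira vanishing, the anticanonical
bundles of these moduli spaces have no higher cohomology, so their
spaces of sections form a vector bundle on $B$. The smooth divisors
make up an open subset of its projectivization. This is a chart for
$\N$, and we denote it by $\N$ as well. (As usual, in the presence of
automorphisms $T_{\gamma}\N$ means the tangent space of the chart.)

Let $N_D$ be the normal bundle of $D$, and
$l\subset H^0(\M,\, K^{-1}_{\M})$ the line of its equations. Since
$H^1(\M,\, \cO_{\M})=0$, the tangent space at $\gamma$ to the fiber of
$\N\longrightarrow B$ is
$$
\mathrm{Hom}(l,\, H^0(\M,\, K^{-1}_{\M})/l)\,=\, H^0(D,\, N_D)\, .
$$
So we have an exact sequence
$$
0\,\longrightarrow\, H^0(D,\, N_D)\,\longrightarrow\, T_{\gamma}\N
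\,\longrightarrow\, H^1(X,\, T_X)\,\longrightarrow\, 0\, .
\leqno{(3.1)}
$$

Let $\rho$ be the Kodaira-Spencer map of the family of moduli spaces
over $B$. The theorem of Narasimhan and Ramanan \cite{NR}, which holds
for $g\geq 2$ and coprime $n\geq 2$ and $d$, states that
$$
H^0(\M,\, T_{\M})\,=\,0 \qquad\text{and}\qquad
\rho\,:\, H^1(X,\, T_X)\,\stackrel{\sim}{\longrightarrow}\,
H^1(\M,\, T_{\M})\, . \leqno{(3.2)}
$$

\medskip
\noindent {\bf Theorem\, 3.3.}\, {\it Assume that $(g,n)\neq (2,2)$. At
every point $\gamma=(X,L,D)$ of $\N$, the Kodaira-Spencer map
$$
F\,:\, T_{\gamma}\N\,\longrightarrow\, H^1(D,\, T_D)
$$
of the family of divisors is an isomorphism.}
\medskip

{\it Proof.}\, Let $\cT\subset T_{\M}$ be the sheaf of vector fields
tangent to $D$. It lies in two exact sequences of sheaves on $\M$:
$$
0\,\longrightarrow\, \cT\,\longrightarrow\, T_{\M}
\,\longrightarrow\, N_D\,\longrightarrow\, 0\, , \leqno{(3.4)}
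$$
$$
0\,\longrightarrow\, T_{\M}(-D)\,\longrightarrow\, \cT
\,\stackrel{r}{\longrightarrow}\, T_D\,\longrightarrow\, 0\, .
\leqno{(3.5)}
$$

Let $\widetilde{D}\subset\widetilde{M}$ be the total spaces of the
families of divisors and of moduli spaces over $\N$. Both are smooth
over $\N$. Hence, on the members $U_a$ of a suitable open cover of
$\M$, a vector $v\in T_{\gamma}\N$ lifts to holomorphic sections $v_a$
of $T_{\widetilde{M}}|_{U_a}$ which are tangent to $\widetilde{D}$
along $D$. The differences $v_b-v_a$ form a cocycle with values in
$\cT$, whose class does not depend on the lifts. This defines a linear
map
$$
\kappa\,:\, T_{\gamma}\N\,\longrightarrow\, H^1(\M,\, \cT)\, .
$$
The images of this cocycle in $T_{\M}$ and in $T_D$ are, by definition,
Kodaira-Spencer cocycles for $\widetilde{M}$ and $\widetilde{D}$. In
particular $F=H^1(r)\circ\kappa$. We show that both factors are
isomorphisms.

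For $\kappa$, consider the diagram
$$
\begin{CD}
0 @>>> H^0(D,\, N_D) @>>> T_{\gamma}\N @>>> H^1(X,\, T_X)\\
@. @| @VV{\kappa}V @VV{\rho}V\\
0 @>>> H^0(D,\, N_D) @>{\partial}>> H^1(\M,\, \cT) @>>>
H^1(\M,\, T_{\M})\, .
\end{CD}
$$
The upper row is (3.1). The lower row comes from (3.4), and it is exact
because $H^0(\M,\, T_{\M})=0$. The right square commutes by the
preceding paragraph. For the left square, take $v\in H^0(D,\, N_D)$.
Over the fiber of $\N\longrightarrow B$ the family $\widetilde{M}$ is a
product, so $v_a=(w_a,v)$ with $w_a$ a vector field on $U_a$. Tangency
to $\widetilde{D}$ says that $w_a$ maps to $v$ in $N_D$. Hence
$\kappa(v)=[w_b-w_a]=\partial v$. Now the last arrow of the upper row
is surjective and $\rho$ is bijective, so the last arrow of the lower
row is surjective too. By the five lemma, $\kappa$ is an isomorphism.

For $H^1(r)$, put $\delta=\dim\M=(n^2-1)(g-1)$. Our assumption gives
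$\delta\geq 6$. Since $\cO_{\M}(-D)\cong K_{\M}$, Serre duality and
Theorem 2.1 yield
$$
H^i(\M,\, T_{\M}(-D))\,\cong\, H^{1,\delta-i}(\M)^*\,=\,0
\qquad\text{for } i=1,2\, .
$$
The cohomology sequence of (3.5) now shows that $H^1(r)$ is an
isomorphism, and the proof is finished.\hfill$\Box$
\medskip

Replacing $T_{\gamma}\N$ by $H^1(D,\, T_D)$ in (3.1), we recover the
exact sequence \cite[(1.1)]{BB2} and the formula
$$
\dim H^1(D,\, T_D)\,=\, 3g-4+\dim H^0(\M,\, K^{-1}_{\M})\, .
$$

\medskip
\noindent {\bf Remark\, 3.6.}\, The case $(g,n)=(2,2)$ must be
excluded. There $\M$ is an intersection of two quadrics in $\PP^5$
\cite{Ne}, and $K^{-1}_{\M}=\cO_{\M}(2)$ has $19$ independent sections.
So $\dim T_{\gamma}\N=18+3=21$ by (3.1), whereas $D$ is a K3 surface
and $\dim H^1(D,\, T_D)=20$.

\begin{thebibliography}{BB2}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang-Mills equations
over Riemann surfaces, {\it Philos. Trans. Roy. Soc. London Ser. A}
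{\bf 308} (1983), 523--615.

\bibitem[Be]{Be} A. Beauville, Fano threefolds and K3 surfaces, in
{\it The Fano Conference}, Univ. Torino, 2004, 175--184;
arXiv:math/0211313.

\bibitem[BM]{BM} P. Belmans and S. Mukhopadhyay, Admissible
subcategories in derived categories of moduli of vector bundles on
curves, {\it Adv. Math.} {\bf 351} (2019), 653--675; arXiv:1807.00216.

\bibitem[BB1]{BB1} I. Biswas and L. Brambila-Paz, Restriction of the
Poincar\'e bundle to a Calabi-Yau hypersurface, arXiv:math/9902145.

\bibitem[BB2]{BB2} I. Biswas and L. Brambila-Paz, Infinitesimal
deformations of a Calabi-Yau hypersurface of the moduli space of stable
vector bundles over a curve, arXiv:math/9904033.

\bibitem[BS]{BS} S. Bloch and V. Srinivas, Remarks on correspondences
and algebraic cycles, {\it Amer. J. Math.} {\bf 105} (1983),
1235--1253.

\bibitem[DN]{DN} J.-M. Drezet and M. S. Narasimhan, Groupe de Picard
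des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes
alg\'ebriques, {\it Invent. Math.} {\bf 97} (1989), 53--94.

\bibitem[Fu]{Fu} W. Fulton, {\it Intersection theory}, second edition,
Springer, 1998.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, Deformations of the
moduli space of vector bundles over an algebraic curve, {\it Ann. of
Math.} {\bf 101} (1975), 391--417.

\bibitem[Ne]{Ne} P. E. Newstead, Stable bundles of rank $2$ and odd
degree over a curve of genus $2$, {\it Topology} {\bf 7} (1968),
205--215.

\bibitem[Ra]{Ra} S. Ramanan, The moduli spaces of vector bundles over
an algebraic curve, {\it Math. Ann.} {\bf 200} (1973), 69--84.

\bibitem[Th]{Th} M. Thaddeus, Stable pairs, linear systems and the
Verlinde formula, {\it Invent. Math.} {\bf 117} (1994), 317--353.

\end{thebibliography}

\end{document}
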